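\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Convection--diffusion equations with measurable diffusion]{An inverse problem for nonlinear convection--diffusion equations with bounded measurable diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
$$\pd_tu-\dv(A(t,x,u)\nabla u)+\cB(t,x,u)\cdot\nabla u=0$$
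in a bounded domain of $\R^n$, $n\geq2$, where the matrix $A$ is anisotropic and only bounded and measurable in $(t,x)$. We show that nonlinear convection makes $A$ identifiable at this regularity. For viscous conservation laws with a polynomial flux that dominates the diffusion, and with $A$ analytic in $u$ up to a pole at infinity, the Dirichlet-to-Neumann map near a single constant determines $A$ and $\cB$, with no gauge. This includes the viscous Burgers equation. We also recover an unknown nontrapping velocity field together with $A$, and we treat a generic smooth flux with no condition at infinity. The proof uses no unique continuation in the space variable. We compute from the data the energy dissipated by fast pulses, and we use their nonlinear steepening to find all moments of $A$ along the streamlines.
\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\geq2$, with smooth boundary and exterior unit normal $\nu$. Put $M=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\pd\Omega$. Given an open interval $I$ and $\lambda\in I$, we study the problem
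\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\pd_tu-\dv(A(t,x,u)\nabla u)+\cB(t,x,u)\cdot\nabla u=0&\text{in }M,\\
u=\lambda+f&\text{on }\Sigma,\\
u(0,\cdot)=\lambda&\text{in }\Omega.
\end{array}\right.
\end{equation}
The convection term $\cB\in C^\infty(\overline M\times I)^n$ is incompressible, that is, $\dv_x\cB(t,x,\mu)=0$ for each fixed $\mu$. The diffusion term $A$ is a symmetric matrix such that
\begin{equation}\label{A1}
I\ni\mu\mapsto A(\cdot,\mu)\in L^\infty(M)^{n\times n}\text{ is real-analytic},\qquad A(\cdot,\mu)\geq c(\mu)\Id,
\end{equation}
with $c(\mu)>0$. No regularity in $(t,x)$ is imposed on $A$.

Let $f\in C_c^\infty(\Sigma)$ be such that $\lambda+f$ takes values in $I$. By Proposition~\ref{wp}, problem \eqref{eq} has a unique weak solution with values in a compact subset of $I$. The Dirichlet-to-Neumann map sends $f$ to the flux $A\nabla u\cdot\nu|_\Sigma$, defined by
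\begin{equation}\label{DN}
\langle\cN_{\lambda,A,\cB}(f),h\rangle=\int_M\big(-(u-\lambda)\pd_tW+A(u)\nabla u\cdot\nabla W+W\,\cB(u)\cdot\nabla u\big).
\end{equation}
Here $W\in C_c^\infty((0,T)\times\overline\Omega)$ is any extension of $h\in C_c^\infty(\Sigma)$, and we omit the arguments $(t,x)$. We ask whether the restriction of this map to arbitrarily small $f$ determines $A$ and $\cB$.

\subsection{Motivations}
Equation \eqref{eq} is the viscous conservation law
$$\pd_tu+\dv F(u)=\dv(A(u)\nabla u),\qquad \pd_\mu F=\cB.$$
Its prototype is the viscous Burgers equation. Equations of this kind describe nonlinear transport in soils, rocks and composites. Such media are layered or fractured, so their diffusion is anisotropic and has discontinuities of unknown shape. The natural class for $A$ is therefore $L^\infty$, which is also the class in which the theory of De Giorgi and Nash solves the forward problem.

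There is a mathematical reason to consider this class as well. Since the work of Kurylev, Lassas and Uhlmann \cite{KLU}, nonlinearity has been used to solve hyperbolic inverse problems whose linear versions are out of reach. For parabolic equations, the leading coefficient is usually found from the first linearization, so the results inherit the limits of the linear theory. That theory rests on Carleman estimates or unique continuation, and unique continuation already fails for H\"older coefficients \cite{Mi}. One would like to know whether nonlinearity can take its place.

\subsection{Previous literature}
Linearization was brought to parabolic inverse problems by Isakov \cite{Is}. General reaction terms were recovered by Kian and Uhlmann \cite{KU}, and convection terms by Caro and Kian \cite{CK}. For partial data we refer to \cite{FKU2,Bu,LP}. In these works the diffusion is known. Diffusion terms $a(t,u)$ were determined in \cite{EPS,ChK}. Our starting point is the paper of Feizmohammadi, Kian and Uhlmann \cite{FKU}. From small data near every constant, they recover $a(t,u)$ and the Taylor series at $\nabla u=0$ of a smooth convection term $b(t,x,u,\nabla u)B(t,x,u)$. A diffusion term of this form can be read off at the boundary, since it does not depend on $x$.

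Less is known when the diffusion varies inside $\Omega$. Linear equations with time-independent coefficients reduce to inverse spectral problems \cite{CaKa}. Feizmohammadi \cite{Fe} determined a smooth isotropic diffusion depending on $(t,x)$ when the associated metrics are simple. C\^arstea and Ghosh \cite{CG} recovered smooth time-independent coefficients of doubly nonlinear equations from small and large data asymptotics.

The elliptic counterpart is Calder\'on's problem \cite{Ca}. In the plane it is solved for $L^\infty$ conductivities \cite{AP,ALP}. For $n\geq3$, uniqueness holds for smooth and for Lipschitz scalar conductivities \cite{SU,CR}, and the preprint \cite{Ho} reaches H\"older exponents above $0.82$ in dimension three. Two recent preprints of OpenAI give uniqueness up to diffeomorphism for smooth anisotropic conductivities \cite{OA1}, and nonuniqueness for scalar $L^\infty$ conductivities in dimension three \cite{OA2}.

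\subsection{Main results}
We call a smooth vector field $B$ on $\overline\Omega$ \emph{nontrapping} if $B\cdot\nabla\phi>0$ on $\overline\Omega$ for some smooth $\phi$. This amounts to saying that every streamline leaves $\overline\Omega$, and it holds for any nonzero constant vector.

We call $(A,\cB)$ \emph{admissible} if, in addition to the assumptions above, $\sup I=+\infty$ and there are integers $m\geq1$ and $d<m$ such that
\begin{equation}\label{B1}
\cB(t,x,\mu)=\sum_{k=0}^mB^{(k)}(t,x)\mu^k,\qquad B^{(m)}(t,\cdot)\text{ is nontrapping for every }t,
\end{equation}
\begin{equation}\label{A2}
A(t,x,\mu)=\sum_{k=-\infty}^dA^{(k)}(t,x)\mu^k\ \text{ for large }\mu,\qquad A^{(d)}\geq c\,\Id,\quad c>0.
\end{equation}
The series is required to converge absolutely in $L^\infty(M)$. Examples, with coefficients in $L^\infty(M)$, are elliptic matrices that are polynomial or rational in $u$, and the Arrhenius law $A_0(t,x)e^{-E(t,x)/u}$ on $I=(0,\infty)$.

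Equality of the data near $\lambda$ will mean that
\begin{equation}\label{data}
\cN_{\lambda,A_1,\cB_1}(\theta f)=\cN_{\lambda,A_2,\cB_2}(\theta f)
\end{equation}
for each $f\in C_c^\infty(\Sigma)$ and all $\theta$ in a neighborhood of $0$, which may depend on $f$.

\begin{Thm}\label{t1}
Let $(A_j,\cB_j)$, $j=1,2$, be admissible. Assume either that $\cB_1$ and $\cB_2$ are independent of $x$, or that $\cB_1=\cB_2$. If \eqref{data} holds for one $\lambda\in I$, then $A_1=A_2$ and $\cB_1=\cB_2$.
\end{Thm}

\begin{corollary}
The Dirichlet-to-Neumann map of the viscous Burgers equation
$$\pd_tu+u\,\pd_{x_1}u=\dv(A(t,x)\nabla u),\qquad u(0,\cdot)=0,$$
restricted to small data, determines $A$ among all symmetric uniformly elliptic matrices with entries in $L^\infty(M)$.
\end{corollary}

When the velocity field is unknown and depends on $x$, changes of variables must be taken into account. A \emph{gauge map} is a measure preserving bi-Lipschitz bijection $\Phi$ of $\overline\Omega$ that fixes every point of $\pd\Omega$. We write
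$$\Phi_*A=(D\Phi\,A\,D\Phi^T)\circ\Phi^{-1},\qquad \Phi_*B=(D\Phi\,B)\circ\Phi^{-1}.$$
Since \eqref{DN} remains valid for Lipschitz $W$, a change of variables shows that $(A,\cB)$ and $(\Phi_*A,\Phi_*\cB)$ have the same data.

\begin{Thm}\label{t2}
Let $(A_j,\cB_j)$, $j=1,2$, be admissible, with $\cB_j=b_j(t,u)B_j(t,x)$ and $b_j$ a monic polynomial in $u$. If \eqref{data} holds for one $\lambda\in I$, then $b_1=b_2$ and the following statements hold.
\begin{enumerate}
\item[(i)] If $A_1$ and $A_2$ are scalar, then $A_1=A_2$ and $B_1=B_2$.
\item[(ii)] If $B_1$ and $B_2$ are independent of $t$, then $A_2=\Phi_*A_1$ and $B_2=\Phi_*B_1$ for a gauge map $\Phi$ independent of $t$ and $u$.
\end{enumerate}
\end{Thm}

If data near every constant are available, as in \cite{FKU}, then for a generic flux no condition at infinity is needed. Recall that the functions that are analytic on no subinterval form a residual subset of $C^\infty(I)$ \cite{Mo}.

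\begin{Thm}\label{t3}
Let $I$ be any open interval and let $b\in C^\infty(I)$ be analytic on no subinterval. For $j=1,2$, let $A_j$ satisfy \eqref{A1} and let $\cB_j=b(u)B_j(t,x)$, where $B_j$ is smooth, divergence free and nontrapping for every $t$. If \eqref{data} holds for all $\lambda\in I$, then {\rm(i)} and {\rm(ii)} hold. Moreover, $B_1=B_2$ implies $A_1=A_2$.
\end{Thm}

All three theorems will be reduced to a statement about the inviscid equation. Let $m\geq1$, let $B\in C_c^\infty(\R^n)^n$, and denote the flow of $B$ by $\varphi_y$, $y\in\R$. A \emph{passage} is a pair $(K,S)$, with $K\subset\R^n$ compact and $S>0$, such that neither $K$ nor $\varphi_S(K)$ meets $\overline\Omega$. If $g$ is smooth, supported in $K$ and small in $C^1$, then
\begin{equation}\label{pulse}
\pd_sU+U^mB\cdot\nabla U=0,\qquad U(0,\cdot)=1+g,
\end{equation}
has a smooth solution on $[0,S]\times\R^n$ with values in $J=[\frac12,\frac32]$ (see Section~\ref{s41}). We call $U$ a \emph{pulse}. A property holds \emph{for small pulses} if it holds whenever $\norm g_{C^1}$ is below a positive number, which may depend on the passage. For a symmetric matrix $Q\in\mathrm{Lip}(J;L^\infty(\Omega)^{n\times n})$ we set
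$$\cD_Q(U)=\int_0^S\!\!\int_\Omega Q(x,U)\nabla U\cdot\nabla U\,dx\,ds.$$

\begin{prop}\label{key}
Fix a passage $(K,S)$. If $\cD_Q(U)=0$ for the small pulses of this passage, then $Q(\cdot,1)=0$ almost everywhere in $\Omega\cap\bigcup_{0<y<S}\varphi_y(\operatorname{int}K)$.
\end{prop}

If $B$ is nontrapping, these open sets cover $\Omega$ as the passage varies.

\subsection{Comments about our results}
We know of no earlier uniqueness theorem for a general bounded measurable diffusion depending on both $t$ and $x$, even a scalar one. Here $A$ is also anisotropic and quasilinear, and no condition is placed on the geometry it defines. The result should be contrasted with the elliptic counterexample \cite{OA2}. Some hypothesis on the convection is necessary in Theorem~\ref{t1}: if $\cB$ vanishes in a ball, gauge maps equal to the identity outside this ball change $A$ without changing $\cB$ or the data.

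The proof runs as follows. By analyticity, small data determine large data, for which convection dominates. Boundary measurements then give $\cD_A(U)$, a quantity that is linear in $A$. All signals travel along the same streamlines, so in this limit the linearized equation would give only one integral of $A$ along each of them. A nonlinear pulse steepens as it travels, and so it weighs the points of a streamline differently. This yields all the moments of $A$.

Several ingredients are borrowed. Dissipated energy is the datum in Calder\'on's formulation \cite{Ca}. High velocity limits are classical in inverse scattering \cite{EW}, and solutions that are not small are used for nonlinear inverse problems in \cite{SaSt,CG}. We also use the relative entropy method of Dafermos and DiPerna \cite{Da,Di} and Kruzhkov's $L^1$ argument \cite{Kr}. The recovery of a flow from its entry and exit points is studied by Katz \cite{Ka}.

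Our results have limits. They use the whole boundary and give no stability estimate. They do not cover the gradient-dependent convection of \cite{FKU}. For two arbitrary admissible pairs we identify only the normal component of $\cB$ and, up to a gauge map at each time, the leading coefficients $A^{(d)}$ and $B^{(m)}$.

\subsection{Organization of the paper}
Section~\ref{s2} treats the forward problem and the passage from small to large data. In Section~\ref{s3} we deduce the theorems from Proposition~\ref{key} and from two propositions on vanishing viscosity. The first of these is proved in Section~\ref{s4}. Section~\ref{s5} contains the proof of Proposition~\ref{key}, and Section~\ref{s6} the proof of the second.

\section{Preliminaries}\label{s2}

We use freely the chain rule in time for bounded functions in $L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$, which follows by mollification in $t$. An \emph{elliptic matrix} is a bounded measurable symmetric matrix with a positive lower bound.

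\subsection{Well-posedness and analytic dependence}

\begin{lem}\label{L1}
Let $a$ be an elliptic matrix and $q$ a square integrable vector field. Let $z\in L^2(t_1,t_2;H^1_0(\Omega))$ be a bounded solution of $\pd_tz=\dv(a\nabla z+zq)$. Then $\norm{z(t)}_{L^1}$ is nonincreasing, and for $W\in C_c^\infty((t_1,t_2)\times\overline\Omega)$,
\begin{equation}\label{flux}
\Big|\iint\big(-z\,\pd_tW+(a\nabla z+zq)\cdot\nabla W\big)\Big|\leq\norm W_{L^\infty}\norm{z(t_1)}_{L^1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_\kappa(z)=\max(-1,\min(1,z/\kappa))$. Since $\nabla z=0$ almost everywhere on $\{z=0\}$, the integral $\kappa^{-1}\iint_{|z|<\kappa}|zq||\nabla z|$ tends to $0$ with $\kappa$. Testing with $\sigma_\kappa(z)$ therefore gives the first claim, together with
$$\limsup_{\kappa\to0}\frac1\kappa\iint_{|z|<\kappa}a\nabla z\cdot\nabla z\leq\norm{z(t_1)}_{L^1}.$$
Now test with $W|\sigma_\kappa(z)|$. The terms in which a derivative falls on $W$ converge to the integral in \eqref{flux}. The remaining term is $\kappa^{-1}\iint_{|z|<\kappa}W\operatorname{sgn}(z)\,a\nabla z\cdot\nabla z+o(1)$, and \eqref{flux} follows.
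\end{proof}

The lemma applies to the difference $z=u-\tilde u$ of two solutions of our equation with the same lateral values, with
$$a=A(u),\qquad zq=(A(u)-A(\tilde u))\nabla\tilde u-(F(u)-F(\tilde u)).$$
In that case the integral in \eqref{flux} is the difference of the two fluxes \eqref{DN}.

\begin{prop}\label{wp}
Assume \eqref{A1}, and let $f\in C_c^\infty(\Sigma)$ be such that $\lambda+f$ takes values in $I$. Then \eqref{eq} has a unique solution $u\in L^2(0,T;H^1(\Omega))$ with values in a compact subset of $I$. It is continuous on $\overline M$ and obeys the maximum principle. For each $h$, the function $\theta\mapsto\langle\cN_{\lambda,A,\cB}(\theta f),h\rangle$ is smooth near $[0,1]$. If $\cB$ is polynomial in $u$, this function is real-analytic, jointly in $\theta$, $\lambda$ and any finite set of parameters on which the coefficients of $\cB$ depend polynomially.
\end{prop}

\begin{proof}
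Extend $A$ and $\cB$ as constants in $\mu$ outside $[\lambda+\min f,\lambda+\max f]$. For $\tilde u\in L^2(M)$, solve the linear problem with coefficients $A(\tilde u)$ and $\cB(\tilde u)$. The energy estimate shows that this defines a continuous map of $L^2(M)$ with relatively compact range, so Schauder's theorem gives a solution. The maximum principle and continuity follow from the linear theory \cite[Chapter III]{LSU}, and uniqueness from Lemma~\ref{L1}. So far only Lipschitz dependence on $\mu$ has been used.

Let $\mathcal M^\omega$ be the Morrey space of vector fields with finite norm
$$\norm G^2=\sup_{r>0,\ (t,x)\in M}r^{-\omega}\int_{M\cap((t-r^2,t)\times\{|x'-x|<r\})}|G|^2.$$
Let $\mathcal Y=\dv\mathcal M^\omega\subset L^2(0,T;H^{-1}(\Omega))$, with the quotient norm. Let $\mathcal X$ be the space of $w\in L^2(0,T;H^1_0(\Omega))$ with $\nabla w\in\mathcal M^\omega$, $\pd_tw\in\mathcal Y$ and $w(0)=0$. We use the Morrey space form of the De Giorgi--Nash theorem \cite{Gr,GR}: for an elliptic matrix $a$ there is $\omega\in(n,n+2)$ such that $\pd_t-\dv(a\nabla\cdot)$ is an isomorphism $\mathcal X\to\mathcal Y$, and $\mathcal X$ embeds continuously in a H\"older space on $\overline M$.

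Let $\tilde f\in C_c^\infty((0,T)\times\overline\Omega)$ extend $f$, write $u=\lambda+\theta\tilde f+w$, and put
$$\mathcal G(\theta,w)=\pd_tu-\dv(A(u)\nabla u-F(u)).$$
Fix $\theta_0\in[0,1]$ and the corresponding solution $u_0=\lambda+\theta_0\tilde f+w_0$. Choose $\omega$ for $a=A(u_0)$. Bounded fields belong to $\mathcal M^\omega$, so $w_0\in\mathcal X$. By \eqref{A1}, the map $u\mapsto A(u)$ is analytic from a neighborhood of $u_0$ in $C(\overline M)$ to $L^\infty(M)^{n\times n}$. Hence $\mathcal G$ is smooth near $(\theta_0,w_0)$ with values in $\mathcal Y$, and it is analytic in all variables when $\cB$ is polynomial. Its derivative in $w$ is
$$z\mapsto\pd_tz-\dv(a\nabla z)-\dv(zq),\qquad q=\pd_\mu A(u_0)\nabla u_0-\cB(u_0)\in\mathcal M^\omega.$$
The last term is compact, because the embedding $\mathcal X\subset C(\overline M)$ is compact. The derivative is thus Fredholm of index zero, and it is injective by Lemma~\ref{L1}. The implicit function theorem and \eqref{DN} complete the proof.
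\end{proof}

Suppose that $f$ and $\tilde f$ are supported in $\{t<t_2\}$. Testing \eqref{eq} with $u-\lambda-\tilde f$ on $(0,t_2)$ gives the energy identity
\begin{equation}\label{energy}
\begin{aligned}
\langle\cN_{\lambda,A,\cB}(f),f\rangle={}&\frac12\norm{u(t_2)-\lambda}_{L^2}^2+\int_0^{t_2}\!\!\int_\Omega A(u)\nabla u\cdot\nabla u\\
&+\int_\Sigma\int_\lambda^{\lambda+f}(\mu-\lambda)\,\cB(\mu)\cdot\nu\,d\mu.
\end{aligned}
\end{equation}

\subsection{From small data to large constant states}
Admissibility is preserved by translations in $u$. For Theorems~\ref{t1} and~\ref{t2} we may therefore assume that $\lambda=0\in I$.

\begin{lem}\label{decay}
Let $(A,\cB)$ be admissible and let $0<t_1<t_2<T$. There are $C,c>0$ such that, for large $\rho$, every solution on $(t_1,t_2)\times\Omega$ with $0\leq u\leq\rho$ and with lateral value $\rho$ satisfies $\norm{u(t_2)-\rho}_{L^1}\leq Ce^{-c\rho}$.
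\end{lem}

\begin{proof}
After increasing $t_1$, we can find $\phi\in C^\infty(\overline\Omega)$ with $\phi\geq1$ and $B^{(m)}\cdot\nabla\phi\leq-1$ for $t\in[t_1,t_2]$. For $0\leq\mu\leq\rho$ we have
$$\cB(\mu)\cdot\nabla\phi\leq-\mu^m+C\rho^{m-1},\qquad|A(\mu)|\leq C\rho^{m-1}.$$
Put $r=u-\rho$ and test with $\phi r$. Since $r\,\cB(u)\cdot\nabla u=\dv\int_u^\rho(\rho-\mu)\cB(\mu)\,d\mu$, the Cauchy--Schwarz inequality for the form $A$ gives
$$\frac12\frac d{dt}\int_\Omega\phi r^2\leq-\int_\Omega\int_u^\rho(\rho-\mu)\mu^m\,d\mu+C\rho^{m-1}\int_\Omega r^2.$$
Restricting to $\mu\geq(u+\rho)/2$ shows that the inner integral is at least $(\rho/2)^mr^2/8$. For large $\rho$ the right side is thus at most $-c\rho^m\int_\Omega\phi r^2$, and the claim follows.
\end{proof}

\begin{prop}\label{large}
Let two admissible pairs satisfy \eqref{data} with $\lambda=0$, and let $0<t_1<t_2<T$. There are $C,c>0$ such that
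$$|\langle\cN_{\rho,A_1,\cB_1}(f)-\cN_{\rho,A_2,\cB_2}(f),h\rangle|\leq Ce^{-c\rho}\norm h_{L^\infty}$$
for large $\rho$ and all $f,h\in C_c^\infty((t_1,t_2)\times\pd\Omega)$ with $|f|\leq\rho$.
\end{prop}

\begin{proof}
Take $\chi\in C_c^\infty(0,T)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[t_1/2,t_2]$. By Proposition~\ref{wp} and analytic continuation in $\theta$, the maps $\cN_{0,A_j,\cB_j}$ agree at $\rho\chi+f$. Fix $j$. Let $u$ be the solution with initial value $0$ and lateral value $\rho\chi+f$, and $\tilde u$ the solution with initial value $\rho$ and lateral value $\rho+f$. Their lateral values agree on $(t_1,t_2)$. Moreover $\tilde u(t_1)=\rho$, and $\norm{u(t_1)-\rho}_{L^1}\leq Ce^{-c\rho}$ by Lemma~\ref{decay}. Apply \eqref{flux} to $u-\tilde u$, with an extension $W$ of $h$ that has the same supremum norm.
\end{proof}

\section{Proof of Theorems~\ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

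\subsection{Two propositions on vanishing viscosity}
After rescaling, we will meet problems of the form
\begin{equation}\label{scaled}
\left\{\begin{array}{ll}
\pd_sv+\sB_\rho(s,x,v)\cdot\nabla v=\eps\dv(\sA_\rho(s,x,v)\nabla v)&\text{in }(0,S)\times\Omega,\\
v=1+h&\text{on }(0,S)\times\pd\Omega,\\
v(0,\cdot)=1&\text{in }\Omega,
\end{array}\right.
\end{equation}
with $h\in C_c^\infty((0,S)\times\pd\Omega)$, $|h|\leq\frac12$, and $0<\eps=\eps(\rho)\to0$ as $\rho\to\infty$. We call them a \emph{family with limit} $(\sA,B,m)$ if the following holds for every $S$, for $\rho$ large.
\begin{itemize}
\item The fields $\sB_\rho$ are smooth on $[0,S]\times\R^n\times J$, have a common compact support, and are divergence free for $x\in\Omega$. They converge in $C^2$ to $v^mB(x)$, where $B$ is smooth and nontrapping.
\item The matrices $\sA_\rho$ are elliptic and Lipschitz in $v\in J$, with constants independent of $\rho$, and
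\begin{equation}\label{conv}
\sup_{v\in J}|\sA_\rho(s,x,v)-\sA(x,v)|\to0\quad\text{in }L^2((0,S)\times\Omega).
\end{equation}
\end{itemize}
The solution of \eqref{scaled} is continuous and takes values in $J$. Its normalized energy is
$$E_\rho(h)=\frac1{2\eps}\norm{v(S)-1}_{L^2}^2+\int_0^S\!\!\int_\Omega\sA_\rho(v)\nabla v\cdot\nabla v.$$

\begin{prop}\label{asym}
Consider a family with limit $(\sA,B,m)$. For small pulses $U$ there are boundary data $h_\rho$, depending only on $U$ and $\sB_\rho$ and converging uniformly to the trace of $U-1$, with the following properties.
\begin{enumerate}
\item[(a)] $E_\rho(h_\rho)\to\cD_{\sA}(U)$.
\item[(b)] Suppose that two families share $\eps$ and $\sB_\rho$, and that $\sA_{1,\rho}-\sA_{2,\rho}=\delta Q_\rho$ with $\delta=\delta(\rho)>0$. Suppose that $Q_\rho$ is uniformly bounded and converges, in the sense of \eqref{conv}, to $Q\in\mathrm{Lip}(J;L^\infty(\Omega)^{n\times n})$. Then
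$$\delta^{-1}\big(E_{1,\rho}(h_\rho)-E_{2,\rho}(h_\rho)\big)\to\cD_Q(U).$$
\end{enumerate}
\end{prop}

In (b), $\delta$ may tend to zero at any rate, although (a) comes with no rate at all. This will let us descend through the series \eqref{A2}.

\begin{prop}\label{geom}
Consider two families with viscosities $\eps_j$ and limits $(\sA_j,B_j,m)$, such that $B_1\cdot\nu=B_2\cdot\nu$ on $\pd\Omega$. Assume that, for every $S$,
$$\sup_h|\eps_1E_{1,\rho}(h)-\eps_2E_{2,\rho}(h)|=o(\min(\eps_1,\eps_2)).$$
Then $\eps_1/\eps_2$ tends neither to $0$ nor to $\infty$. If $\eps_1=\eps_2$, there is a gauge map $\Phi$, depending only on the restrictions of $B_1$ and $B_2$ to $\overline\Omega$, such that
$$B_2=\Phi_*B_1,\qquad\sA_2(\cdot,1)=\Phi_*\sA_1(\cdot,1).$$
It is the identity if $B_1=B_2$ in $\Omega$, or if both matrices $\sA_j(\cdot,1)$ are scalar.
\end{prop}

\subsection{Recovery of the normal component of the convection term}
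In this subsection and the next, $(A_j,\cB_j)$ are arbitrary admissible pairs satisfying \eqref{data} with $\lambda=0$.

Let $g\in C_c^\infty(\Sigma)$ with $0\leq g\leq1$, and let $\chi\in C_c^\infty(0,T)$ equal $1$ on an open interval containing the time support of $g$. Let $u$ be the solution, for the $j$th pair, with initial value $\rho$ and lateral value $\rho(1-g)$. Before the support of $g$ we have $u=\rho$, and after it Lemmas~\ref{L1} and~\ref{decay} apply. Hence $\int_M(u-\rho)\chi'=O(e^{-c\rho})$, and \eqref{DN} with $W=\chi$ gives
$$\langle\cN_{\rho,A_j,\cB_j}(-\rho g),\chi\rangle=\sum_{k=0}^{m_j}\frac{\rho^{k+1}}{k+1}\int_\Sigma\big((1-g)^{k+1}-1\big)B_j^{(k)}\cdot\nu+O(e^{-c\rho}).$$
By Proposition~\ref{large}, the two polynomials in $\rho$ coincide. Letting $g$ approach indicator functions of open sets, we obtain
\begin{equation}\label{normal}
\cB_1\cdot\nu=\cB_2\cdot\nu\quad\text{on }\Sigma\times I.
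\end{equation}
The normal component of a divergence free nontrapping field is not identically zero, because $\int_{\pd\Omega}\phi B\cdot\nu=\int_\Omega B\cdot\nabla\phi>0$. Therefore $m_1=m_2=:m$.

\subsection{Recovery of the leading coefficients}\label{s33}
Extend the fields $B_j^{(k)}$ smoothly to $[0,T]\times\R^n$ with compact support, using the same extensions if $\cB_1=\cB_2$. Almost every $t_0\in(0,T)$ is a Lebesgue point of all the maps $t\mapsto A_j^{(k)}(t,\cdot)\in L^2(\Omega)^{n\times n}$. Fix such a $t_0$ and substitute
$$t=t_0+\rho^{-m}s,\qquad u=\rho v,\qquad f=\rho h.$$
The solution of \eqref{eq} with initial value $\rho$ equals $\rho$ up to time $t_0$, and then $v$ solves \eqref{scaled} with
$$\eps_j=\rho^{d_j-m},\qquad\sA_{j,\rho}=\rho^{-d_j}A_j(t,x,\rho v),\qquad\sB_{j,\rho}=\rho^{-m}\cB_j(t,x,\rho v).$$
By \eqref{B1}, \eqref{A2} and the choice of $t_0$, this is a family with limit
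$$\big(v^{d_j}A_j^{(d_j)}(t_0,\cdot),\ B_j^{(m)}(t_0,\cdot),\ m\big).$$
Apply \eqref{energy} with $t_2=t_0+\rho^{-m}S$. The first two terms on its right side add up to $\rho^2\eps_jE_{j,\rho}(h)$, and the last term is independent of $j$ by \eqref{normal}. Proposition~\ref{large} now gives
\begin{equation}\label{exp}
\sup_h|\eps_1E_{1,\rho}(h)-\eps_2E_{2,\rho}(h)|\leq Ce^{-c\rho}.
\end{equation}
By Proposition~\ref{geom}, $d_1=d_2=:d$, and there is a gauge map $\Phi_{t_0}$ such that
\begin{equation}\label{lead}
B_2^{(m)}(t_0,\cdot)=(\Phi_{t_0})_*B_1^{(m)}(t_0,\cdot),\qquad A_2^{(d)}(t_0,\cdot)=(\Phi_{t_0})_*A_1^{(d)}(t_0,\cdot).
\end{equation}

\subsection{Recovery of the full diffusion term}

\begin{proof}[Proof of Theorem~\ref{t1}]
The normals to $\pd\Omega$ span $\R^n$. So if the $\cB_j$ are independent of $x$, then \eqref{normal} gives $\cB_1=\cB_2$. In both cases of the theorem, the families of Section~\ref{s33} therefore share $\eps$ and $\sB_\rho$.

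Suppose that $A_1\neq A_2$. By analyticity on $I$, the two series \eqref{A2} differ. Let $k$ be the largest index with $A_1^{(k)}\neq A_2^{(k)}$. Proposition~\ref{asym}(b) applies with
$$\delta=\rho^{k-d},\qquad Q(x,v)=v^k\big(A_1^{(k)}-A_2^{(k)}\big)(t_0,x).$$
Since $\eps\delta$ is a power of $\rho$, \eqref{exp} shows that $\cD_Q(U)=0$ for small pulses. By Proposition~\ref{key}, $Q(\cdot,1)=0$ in $\Omega$. This holds for almost every $t_0$, which contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Here $B_j^{(m)}=B_j$. By \eqref{normal}, $B_1\cdot\nu=B_2\cdot\nu$. This function is not identically zero at any time, so \eqref{normal} also gives $b_1=b_2$.

In case (i), the map $\Phi_{t_0}$ in \eqref{lead} is the identity for almost every $t_0$. Thus $\cB_1=\cB_2$, and Theorem~\ref{t1} gives $A_1=A_2$.

In case (ii), $\Phi=\Phi_{t_0}$ does not depend on $t_0$, and $\Phi_*\cB_1=\cB_2$. The pair $(\Phi_*A_1,\cB_2)$ is admissible, since only measurability in $x$ is required of the diffusion. It has the same data as $(A_1,\cB_1)$, hence as $(A_2,\cB_2)$. Theorem~\ref{t1} gives $A_2=\Phi_*A_1$.
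\end{proof}

\subsection{The case of a nowhere analytic flux}
We show that the data for the flux $b$ allow us to replace $b$ by any polynomial.

\begin{lem}\label{jets}
Let $b\in C^\infty(I)$ be analytic on no subinterval. If $P$ is real-analytic on $I\times\R^{N+1}$ and $P(\lambda,b(\lambda),\dots,b^{(N)}(\lambda))=0$ on $I$, then $P\equiv0$.
\end{lem}

\begin{proof}
We use induction on $N$, starting from the trivial case $N=-1$. Let $\pd$ denote differentiation in the last variable. Suppose that some $\pd^kP$ does not vanish identically along the jet of $b$, and take the least such $k\geq1$. The implicit function theorem, applied to $\pd^{k-1}P$, gives on some subinterval an equation $b^{(N)}=H(\lambda,b,\dots,b^{(N-1)})$ with $H$ analytic. Then $b$ is analytic there, a contradiction.

So all $\pd^kP$ vanish along the jet. Hence $P(\lambda,b(\lambda),\dots,b^{(N-1)}(\lambda),c)=0$ for every $c\in\R$, and the induction hypothesis applies to $P(\cdot,c)$.
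\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix $f,h$ and $N$. For $\beta\in C^\infty(I)$, differentiating \eqref{eq} $N$ times in $\theta$ shows that
$$\pd_\theta^N\langle\cN_{\lambda,A_j,\beta B_j}(\theta f),h\rangle|_{\theta=0}=P_j(\lambda,\beta(\lambda),\dots,\beta^{(N)}(\lambda)),$$
with $P_j$ independent of $\beta$. Proposition~\ref{wp}, applied to $\beta(u)=\sum_{k\leq N}\beta_k(u-\lambda)^k/k!$, shows that $P_j$ is real-analytic on $I\times\R^{N+1}$. By Lemma~\ref{jets}, $P_1=P_2$. Since $N$ is arbitrary, analyticity in $\theta$ gives
$$\cN_{\lambda,A_1,\beta B_1}(f)=\cN_{\lambda,A_2,\beta B_2}(f)$$
for every polynomial $\beta$, every $\lambda\in I$ and every $f$ such that $\lambda+f$ takes values in $I$.

First take $\beta\equiv\rho$ and $W=\chi(t)$, with $\chi=1$ on the support of $f$. By the maximum principle, \eqref{DN} equals $\rho\int_\Sigma fB_j\cdot\nu+O(1)$. Hence $B_1\cdot\nu=B_2\cdot\nu$.

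Next let $t_0$ be a Lebesgue point of $t\mapsto A_j(t,\cdot,\mu)\in L^2(\Omega)^{n\times n}$ for $j=1,2$ and all rational $\mu\in I$. Given $\lambda\in I$, choose $\eta>0$ with $[\lambda-\eta,\lambda+\eta]\subset I$, and set
$$u=\lambda+\eta(v-1),\qquad\beta(u)=\rho v,\qquad t=t_0+s/\rho.$$
We obtain two families with $\eps=1/\rho$ and limits $(A_j(t_0,\cdot,\lambda+\eta(v-1)),B_j(t_0,\cdot),1)$. Here \eqref{conv} follows from the choice of $t_0$ and the Lipschitz bound in $\mu$. By \eqref{energy}, $E_{1,\rho}=E_{2,\rho}$. Proposition~\ref{geom} gives a gauge map, determined by the fields $B_j(t_0,\cdot)$ and thus independent of $\lambda$, which carries $B_1(t_0,\cdot)$ to $B_2(t_0,\cdot)$ and $A_1(t_0,\cdot,\lambda)$ to $A_2(t_0,\cdot,\lambda)$. It is the identity if the $A_j$ are scalar or if $B_1=B_2$. It is independent of $t_0$ if the $B_j$ are independent of $t$.
\end{proof}

\section{Solutions close to inviscid pulses}\label{s4}

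This section proves Proposition~\ref{asym}. We fix a passage $(K,S)$. Constants are independent of $\rho$, and $\rho$ is large.

\subsection{Principal part}\label{s41}
For $c\in J$, let $X_\rho(s,x,c)$ solve $\pd_sX=\sB_\rho(s,X,c)$ with $X(0)=x$. Then $X_\rho\to\varphi_{sc^m}(x)$ in $C^1$. The differential of
$$x\mapsto X_\rho(s,x,1+g(x))$$
is $D_xX_\rho+\pd_cX_\rho\otimes\nabla g$. It has a uniformly bounded inverse when $\norm g_{C^1}$ is small. Since the map is the identity outside a compact set, it is a diffeomorphism of $\R^n$. The relation $U_\rho(s,X_\rho(s,x,1+g(x)))=1+g(x)$ thus defines a smooth solution of
$$\pd_sU_\rho+w\cdot\nabla U_\rho=0,\qquad w:=\sB_\rho(s,x,U_\rho).$$
The same construction for the limit field gives the pulse $U$. We have $U_\rho\to U$ in $C^1$ and $|\nabla U_\rho|\leq C\norm g_{C^1}$. By the definition of a passage, for small $g$ and large $\rho$ we have $U_\rho=1$ on $\overline\Omega$ when $s$ is near $0$ or $S$. We let $h_\rho$ be the trace of $U_\rho-1$.

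\subsection{Remainder terms}
Let $v=U_\rho+r$ solve \eqref{scaled} with $h=h_\rho$, so that $r$ has zero initial and lateral values. Put
$$H=\int_{U_\rho}^v\big(\sB_\rho(\mu)-w\big)\,d\mu,\qquad\cJ=\sA_\rho(v)\nabla v-\eps^{-1}H.$$
Then $|H|\leq Cr^2$. Because $\sB_\rho$ is divergence free,
\begin{equation}\label{req}
\pd_sr+\dv(rw)=\eps\dv\cJ,
\end{equation}
and
$$\dv\int_{U_\rho}^v(\mu-U_\rho)\sB_\rho(\mu)\,d\mu=r\,\sB_\rho(v)\cdot\nabla v-(rw+H)\cdot\nabla U_\rho.$$
The field under the last divergence vanishes on $\pd\Omega$. Testing \eqref{scaled} with $r$ therefore gives
\begin{equation}\label{rel}
\frac1{2\eps}\norm{r(s)}_{L^2}^2+\int_0^s\!\!\int_\Omega\sA_\rho(v)\nabla v\cdot\nabla r=-\frac1\eps\int_0^s\!\!\int_\Omega H\cdot\nabla U_\rho.
\end{equation}
At $s=S$ we have $r=v-1$, and \eqref{rel} becomes
\begin{equation}\label{EJ}
E_\rho(h_\rho)=\int_0^S\!\!\int_\Omega\cJ\cdot\nabla U_\rho.
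\end{equation}

\begin{proof}[Proof of Proposition~\ref{asym}(a)]
Let $G_\rho=\sA_\rho(v)\nabla U_\rho$, which is uniformly bounded. By \eqref{rel} and Gronwall's lemma,
\begin{equation}\label{gron}
\frac1\eps\sup_s\norm{r(s)}_{L^2}^2+\int_0^S\!\!\int_\Omega|\nabla r|^2\leq C\sup_s\Big|\int_0^s\!\!\int_\Omega G_\rho\cdot\nabla r\Big|.
\end{equation}
The left side is therefore bounded. So $r\to0$ in $L^2$ and $\nabla r\to0$ weakly in $L^2$. By \eqref{conv}, $G_\rho$ then converges in $L^2$ to $G=\sA(U)\nabla U$. The set $\{\mathbf 1_{(0,s)}G:0\leq s\leq S\}$ is compact in $L^2$, so the right side of \eqref{gron} tends to zero. Thus $\eps^{-1}\norm{r(S)}_{L^2}^2\to0$ and $\nabla v\to\nabla U$ strongly in $L^2$, which proves (a).
\end{proof}

For (b) we need a pointwise bound on $r$. It comes from the next lemma, whose constant depends neither on the domain nor on the size of the drift.

\begin{lem}\label{sup}
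Let $D\subset\R^n$ be a bounded open set, $a$ an elliptic matrix, and $w$ a bounded $C^1$ field on $[0,S]\times\R^n$ with $|D_xw|\leq L$. Let $S'\leq S$, and let $R\in L^2(0,S';H_0^1(D))$ be a bounded solution of
$$\pd_sR+\dv(Rw)=\dv(a\nabla R+G),\qquad R(0)=0.$$
Then $\norm R_{L^\infty}\leq C\norm G_{L^\infty}$, where $C$ depends only on $n$, $L$, $S$ and the ellipticity bounds.
\end{lem}

\begin{proof}
We may assume that $|G|\leq1$. The function $P=e^{-nLs}R$ solves
$$\pd_sP+w\cdot\nabla P+c_0P=\dv(a\nabla P+e^{-nLs}G),\qquad c_0=nL+\dv w\geq0.$$
For an integral curve $X(s)$ of $w$, put $\psi=e^{Ls}(1+|x-X(s)|^2)^{1/2}$. Then $\pd_s\psi+w\cdot\nabla\psi\geq0$ and $|\nabla\psi|\leq e^{LS}$. For $k\geq0$, let $P_k=(P-\psi-k)_+$ and let $\mu(k)$ be the space-time measure of $\{P_k>0\}$. Testing with $P_k$ and using Gronwall's lemma, we get
$$\sup_s\int_DP_k^2+\iint|\nabla P_k|^2\leq C\mu(k).$$
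By the parabolic Sobolev inequality, whose constant depends only on $n$, the left side controls $\norm{P_k}^2_{L^{2(n+2)/n}}$. Hence
$$(l-k)^2\mu(l)^{n/(n+2)}\leq C\mu(k),\qquad l>k\geq0.$$
Stampacchia's iteration \cite[Lemme 4.1]{St} gives $P\leq\psi+C\mu(0)^{1/(n+2)}$.

On $\{P>\psi\}$ we have $|x-X(s)|<\norm P_{L^\infty}$, so $\mu(0)\leq C\norm P_{L^\infty}^n$. Let $X$ run through a countable dense set of integral curves, and repeat the argument for $-P$. We obtain
$$\norm P_{L^\infty}\leq e^{LS}+C\norm P_{L^\infty}^{n/(n+2)},$$
and so $\norm P_{L^\infty}\leq C$.
\end{proof}

Apply the lemma to $R(s,x)=\eps^{-1/2}r(s,\eps^{1/2}x)$. By \eqref{req}, the drift becomes $\eps^{-1/2}w(s,\eps^{1/2}x)$, which has the same Lipschitz constant as $w$. The field $G$ is $\sA_\rho(v)\nabla U_\rho-\eps^{-1}H$, evaluated at $\eps^{1/2}x$. Hence the continuous function $\Lambda(s)=\eps^{-1/2}\sup_{[0,s]\times\Omega}|r|$ satisfies
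$$\Lambda(s)\leq C_0\big(\norm g_{C^1}+\Lambda(s)^2\big),\qquad\Lambda(0)=0,$$
with $C_0$ independent of $\rho$ and of the small function $g$. If $4C_0^2\norm g_{C^1}<1$, then $\Lambda$ never takes the value $1/(2C_0)$. For small pulses we therefore have
\begin{equation}\label{rsup}
|r|\leq C\sqrt\eps.
\end{equation}

\subsection{The difference of two solutions}

\begin{proof}[Proof of Proposition~\ref{asym}(b)]
Let $v_j,H_j,\cJ_j$ correspond to the two families. Put
$$z=\delta^{-1}(v_1-v_2),\qquad r=v_2-U_\rho,\qquad G_\rho=Q_\rho(v_2)\nabla v_2,$$
$$X=|\nabla z|,\qquad Y=|z\nabla r|,\qquad Z=\eps^{-1/2}|z|.$$
By the proof of (a), $G_\rho\to Q(U)\nabla U$ in $L^2$. By \eqref{req},
\begin{equation}\label{zeq}
\pd_sz+\dv(zw)=\eps\dv\mathcal K,\qquad\mathcal K=\frac{\cJ_1-\cJ_2}\delta=\sA_{1,\rho}(v_1)\nabla z+G_\rho+e,
\end{equation}
where
$$e=\delta^{-1}\big(\sA_{1,\rho}(v_1)-\sA_{1,\rho}(v_2)\big)\nabla v_2-(\eps\delta)^{-1}(H_1-H_2).$$
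Both remainders satisfy \eqref{rsup}, so $|H_1-H_2|\leq C\sqrt\eps\,\delta|z|$. Hence $|e|\leq C(Y+Z)$. Testing \eqref{zeq} with $z/\eps$ gives
\begin{equation}\label{z1}
\frac12\frac d{ds}\int_\Omega Z^2+c\int_\Omega X^2\leq C\int_\Omega(Y^2+Z^2)-\int_\Omega G_\rho\cdot\nabla z.
\end{equation}

To control $Y$, test \eqref{req} for $r$ with $z^2r/\eps$, test \eqref{zeq} with $zr^2/\eps$, and add. This gives
\begin{align*}
\frac12\frac d{ds}\int_\Omega Z^2r^2={}&-\frac32\int_\Omega Z^2r^2\dv w-\int_\Omega\cJ_2\cdot(z^2\nabla r+2zr\nabla z)\\
&-\int_\Omega\mathcal K\cdot(r^2\nabla z+2zr\nabla r).
\end{align*}
By \eqref{rsup}, $\cJ_2-\sA_{2,\rho}(v_2)\nabla r$ is uniformly bounded. Ellipticity gives $z^2\sA_{2,\rho}(v_2)\nabla r\cdot\nabla r\geq cY^2$. Every other term carries an extra factor $|r|\leq C\sqrt\eps$ or $|z|=\sqrt\eps Z$. Therefore
\begin{equation}\label{z2}
\frac12\frac d{ds}\int_\Omega Z^2r^2+c\int_\Omega Y^2\leq C\sqrt\eps\int_\Omega(X^2+Y^2+Z^2+|G_\rho|^2).
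\end{equation}
Add a large fixed multiple of \eqref{z2} to \eqref{z1}. For small $\eps$, Gronwall's lemma yields
$$\sup_s\int_\Omega Z^2+\int_0^S\!\!\int_\Omega(X^2+Y^2)\leq C\sqrt\eps+C\sup_s\Big|\int_0^s\!\!\int_\Omega G_\rho\cdot\nabla z\Big|.$$
We now argue as after \eqref{gron}. The left side is bounded, so $\nabla z\to0$ weakly, so the right side tends to zero. Thus $X,Y,Z\to0$ in $L^2$, and $\mathcal K\to Q(U)\nabla U$ in $L^2$. By \eqref{EJ},
$$\delta^{-1}\big(E_{1,\rho}(h_\rho)-E_{2,\rho}(h_\rho)\big)=\int_0^S\!\!\int_\Omega\mathcal K\cdot\nabla U_\rho\longrightarrow\cD_Q(U).\qedhere$$
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{s5}

Extend $Q$ by zero for $x\notin\Omega$, and pull it back along the flow:
$$Q_y(x,v)=\det D\varphi_y(x)\;D\varphi_y(x)^{-1}\,Q(\varphi_y(x),v)\,D\varphi_y(x)^{-T}.$$
Let $p=(1+g)^m$. The pulse is given by $U(s,X_s(x))=1+g(x)$, where $X_s(x)=\varphi_{sp(x)}(x)$. Write $y=sp(x)$. Since $D\varphi_y\,B=B\circ\varphi_y$, we have $DX_s=D\varphi_y\,(\Id+sB\otimes\nabla p)$. As $\nabla p$ is parallel to $\nabla g$, it follows that
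$$\det DX_s=(1+sB\cdot\nabla p)\det D\varphi_y,\qquad D\varphi_y^T\,(\nabla U)(s,X_s)=\frac{\nabla g}{1+sB\cdot\nabla p}.$$
Change variables first by $X_s$ and then from $s$ to $y$. For small $g$ we find
\begin{equation}\label{formula}
\cD_Q(U)=\int_K\int_0^S\frac{Q_y(x,1+g)\nabla g\cdot\nabla g}{(1+g)^{m-1}(1+g+my\,B\cdot\nabla g)}\,dy\,dx.
\end{equation}
The upper limit $Sp(x)$ could be replaced by $S$ because $Q_y$ vanishes on $K$ for $y$ near $S$. The term $my\,B\cdot\nabla g$ expresses the steepening of the pulse.

Let $\chi\in C_c^\infty(\operatorname{int}K)$ with $0\leq\chi\leq1$, let $\xi\in\R^n\setminus\{0\}$ be small, and take
$$g=N^{-1}\chi(x)\sin(N\xi\cdot x).$$
Then $g=O(1/N)$ and $\nabla g=\chi\xi\cos(N\xi\cdot x)+O(1/N)$, so the hypothesis applies for large $N$. Rapidly oscillating periodic functions converge weakly-$*$ to their means. Letting $N\to\infty$ in \eqref{formula}, we obtain
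$$\int_K\int_0^S\big(Q_y(x,1)\xi\cdot\xi\big)\int_0^{2\pi}\frac{\chi^2\cos^2\vartheta}{1+my\,\chi\,(B\cdot\xi)\cos\vartheta}\,d\vartheta\,dy\,dx=0.$$
Expand in a geometric series and separate the terms by their degree in $\xi$. Even powers of $\cos\vartheta$ have positive mean, so for all $k\geq0$ and all $\xi\in\R^n$,
$$\int_K\chi^{2k+2}(B\cdot\xi)^{2k}\Big(\int_0^Sy^{2k}Q_y(x,1)\,dy\Big)\xi\cdot\xi\,dx=0.$$
Let $\chi$ approach indicator functions of balls. For almost every $x\in\operatorname{int}K$ and every $k$, the polynomial
$$\xi\mapsto(B(x)\cdot\xi)^{2k}\Big(\int_0^Sy^{2k}Q_y(x,1)\,dy\Big)\xi\cdot\xi$$
then vanishes at rational points, hence identically. If $B(x)\neq0$, the symmetry of $Q$ gives
$$\int_0^Sy^{2k}Q_y(x,1)\,dy=0,\qquad k\geq0.$$
If $B(x)=0$, this is also true, since then $\varphi_y(x)=x\notin\Omega$.

Polynomials in $y^2$ are dense in $C([0,S])$. Hence $Q(\varphi_y(x),1)=0$ for almost every $(y,x)\in(0,S)\times\operatorname{int}K$. In particular, $Q(\cdot,1)$ vanishes almost everywhere on $\varphi_y(\operatorname{int}K)$ for a countable dense set of $y$. These open sets cover $\bigcup_{0<y<S}\varphi_y(\operatorname{int}K)$, which proves the proposition.\qed

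\section{Proof of Proposition~\ref{geom}}\label{s6}

We feed the boundary values of a pulse for the first family into the second family. The energy bound will force the resulting solutions to converge to an inviscid solution with the same values on the entire boundary. The flow of $B_j$ is denoted by $\varphi^j_y$.

\subsection{The limiting solution}
We begin with a remark on the supply of pulses.

$(*)$ \emph{Every $x_1\in\overline\Omega$ has a neighborhood with the following property. If $\psi$ is smooth and supported there, and $\theta$ is small, then $1+\theta\psi=U(s_0,\cdot)$ for a small pulse $U$ of $B_1$ and some $s_0\in(0,S)$.}

Indeed, by nontrapping we can choose $0<s_0<S$ such that $x_0=\varphi^1_{-s_0}(x_1)$ and $\varphi^1_S(x_0)$ lie outside $\overline\Omega$. Take for $K$ a small ball around $x_0$, and solve the equation in \eqref{pulse} backward from $s_0$.

Now let $U$ be a small pulse of $B_1$, and let $h_\rho$ be given by Proposition~\ref{asym} for the first family. Let $v_\rho$ solve the problem of the second family with these data. If $\eps_1/\eps_2\to0$, then $E_{2,\rho}(h_\rho)\to0$, so $\nabla v_\rho\to0$ in $L^2$. By the trace and Poincar\'e inequalities, $U(s,\cdot)$ is constant on $\pd\Omega$ for each $s$. This contradicts $(*)$. By symmetry, the first assertion is proved.

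Assume from now on that $\eps_1=\eps_2$. Then $E_{2,\rho}(h_\rho)\to\cD_{\sA_1}(U)$. So $v_\rho$ is bounded in $L^2(0,S;H^1(\Omega))$, $\pd_sv_\rho$ is bounded in $L^2(0,S;H^{-1}(\Omega))$, and $v_\rho(S)\to1$ in $L^2(\Omega)$. By the Aubin--Lions lemma, a subsequence converges in $L^2$ to a function $V$ with values in $J$, and the gradients converge weakly. In the limit,
\begin{equation}\label{V}
\pd_sV+V^mB_2\cdot\nabla V=0,\qquad V=U\text{ on }(0,S)\times\pd\Omega,\qquad V|_{s=0}=V|_{s=S}=1.
\end{equation}
In particular $V\in H^1((0,S)\times\Omega)$. The fields $\sA_{2,\rho}(v_\rho)^{1/2}\nabla v_\rho$ converge weakly to $\sA_2(V)^{1/2}\nabla V$, so
\begin{equation}\label{lsc}
\cD_{\sA_2}(V)\leq\cD_{\sA_1}(U).
\end{equation}
On $\overline\Omega$ we extend $U$ and $V$ by $1$ for $s\notin[0,S]$.

\subsection{Identification of the streamlines}
The sets $\Gamma_\pm=\{p\in\pd\Omega:\pm B_j\cdot\nu>0\}$ do not depend on $j$. For $p\in\Gamma_-$, let $\ell_j(p)$ be the first positive time at which $\varphi^j_y(p)$ meets $\pd\Omega$, and let $q_j(p)$ be the point reached. By nontrapping, the $\ell_j$ are bounded by a constant $\ell_*$. The set
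$$\Gamma=\{p\in\Gamma_-:\ q_1(p),q_2(p)\in\Gamma_+\}$$
is open, and $\ell_j$ and $q_j$ are smooth on it.

The map $\R\times\pd\Omega\ni(y,p)\mapsto\varphi^j_y(p)$ is critical exactly where $B_j\cdot\nu=0$. By Sard's theorem, the orbits through such boundary points fill a null set of $\R^n$. Hence $\Gamma$ has full measure in $\Gamma_-$, and
$$\Omega_j=\{\varphi_y^j(p):\ p\in\Gamma,\ 0<y<\ell_j(p)\}$$
is open and has full measure in $\Omega$. The pair $(y,p)$ gives smooth coordinates on $\Omega_j$. Since $B_j$ is divergence free, $dx=|B_j\cdot\nu|(p)\,dy\,d\sigma(p)$.

For $p\in\Gamma$, consider the problem
\begin{equation}\label{oneD}
\pd_y\mathcal U+\mathcal U^{-m}\pd_s\mathcal U=0,\qquad\mathcal U(s,0)=U(s,p).
\end{equation}
For small pulses, the method of characteristics gives a smooth solution $\mathcal U_p$ on $\R\times[0,\ell_*]$, which depends continuously on $p$. On any strip $\R\times(0,\ell)$, $\ell\leq\ell_*$, it is the only solution with values in $J$ such that $\mathcal U-1$ is in $H^1$ and vanishes for large $|s|$. Indeed, with $\Theta'(v)=v^{-m}$, two such solutions satisfy
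$$\pd_y|\mathcal U-\mathcal U'|+\pd_s|\Theta(\mathcal U)-\Theta(\mathcal U')|=0,$$
and we integrate in $s$.

By \eqref{V} and Fubini's theorem, $V(s,\varphi^2_y(p))$ is such a solution for almost every $p\in\Gamma$, and its trace at $y=\ell_2(p)$ is $U(s,q_2(p))$. Therefore, for almost every $p$,
\begin{equation}\label{same}
\begin{aligned}
U(s,\varphi^1_y(p))&=\mathcal U_p(s,y),\qquad 0<y<\ell_1(p),\\
V(s,\varphi^2_y(p))&=\mathcal U_p(s,y),\qquad 0<y<\ell_2(p).
\end{aligned}
\end{equation}
By continuity we obtain, for every $p\in\Gamma$,
\begin{equation}\label{exit}
\mathcal U_p(s,\ell_2(p))=U(s,q_2(p)).
\end{equation}

Fix $p\in\Gamma$. By transversality there is $\kappa>0$ such that, for $j=1,2$ and $p'$ near $p$, the point $\varphi_y^j(p')$ lies outside $\overline\Omega$ when $-2\kappa\leq y<0$ or $\ell_j(p')<y\leq\ell_j(p')+2\kappa$. Consider the passage
\begin{equation}\label{tube}
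K=\text{a small closed ball around }x_0=\varphi^1_{-\kappa}(p),\qquad S=\ell_1(p)+2\kappa.
\end{equation}
Take a small pulse with $c=1+g(x_0)\neq1$. Then $U(\kappa c^{-m},p)=c$. Following the characteristic of \eqref{oneD} and using \eqref{exit}, we get
$$U\big((\kappa+\ell_2(p))c^{-m},q_2(p)\big)=c.$$
It follows that $(\kappa+\ell_2(p))c^{-m}<S$, and that $q_2(p)=\varphi^1_{\kappa+\ell_2(p)}(x')$ for some $x'\in\operatorname{supp}g$. Let $c\to1$ and let the support of $g$ shrink to $x_0$. Then
$$q_2(p)=\varphi^1_{\ell_2(p)}(p),\qquad0<\ell_2(p)\leq\ell_1(p)+\kappa.$$
In this range of times the orbit meets $\pd\Omega$ only at time $\ell_1(p)$. Hence $\ell_1=\ell_2$ on $\Gamma$.

We can now define a measure preserving diffeomorphism $\Phi:\Omega_1\to\Omega_2$ by
$$\Phi(\varphi^1_y(p))=\varphi^2_y(p).$$
It depends only on $B_1$ and $B_2$, satisfies $\Phi_*B_1=B_2$, and is the identity when $B_1=B_2$. Let $\Psi=\Phi^{-1}$. By \eqref{same}, $V=U\circ\Psi$ for all small pulses of $B_1$.

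\subsection{Identification of the diffusion}
By \eqref{lsc}, $\cD_{\sA_2}(U\circ\Psi)\leq\cD_{\sA_1}(U)$ for small pulses $U$ of $B_1$. Exchanging the two families gives $\cD_{\sA_1}(U'\circ\Phi)\leq\cD_{\sA_2}(U')$ for small pulses $U'$ of $B_2$.

Let $U$ be a pulse of the passage \eqref{tube}. Define $g'$ by $g'(\varphi^2_y(p'))=g(\varphi^1_y(p'))$ for $(y,p')$ near $(-\kappa,p)$, and by $0$ elsewhere. It generates a small pulse $U'$ of $B_2$. The characteristics of $U$ and $U'$ coincide in the coordinates $(y,p')$, so $U'=U\circ\Psi$ on $\Omega_2$. Both inequalities apply, and hence
$$\cD_{\sA_1}(U)=\cD_{\sA_2}(U\circ\Psi)=\cD_{\Psi_*\sA_2}(U).$$
Inside $\Omega$, these pulses differ from $1$ only in a thin tube of streamlines, on which $\Psi_*\sA_2$ is bounded. Apply Proposition~\ref{key} to $\sA_1-\Psi_*\sA_2$, multiplied by the indicator function of the tube. As $p\in\Gamma$ is arbitrary, we obtain
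$$\sA_1(\cdot,1)=\Psi_*\sA_2(\cdot,1)\quad\text{almost everywhere in }\Omega.$$
By ellipticity, $D\Phi$ and $D\Psi$ are bounded.

It remains to show that $\Phi$ extends to a gauge map. For any small pulse of $B_1$, the function $U\circ\Psi=V$ belongs to $H^1((0,S)\times\Omega)$, and its gradient is bounded on an open set of full measure. It therefore has a Lipschitz extension to $[0,S]\times\overline\Omega$, which equals $U$ on the lateral boundary by \eqref{V}. By $(*)$ and a partition of unity, for every $\psi\in C^\infty(\overline\Omega)$ the function $\psi\circ\Psi$ has a Lipschitz extension to $\overline\Omega$ that equals $\psi$ on $\pd\Omega$. Taking the coordinate functions for $\psi$, we see that $\Psi$ extends to a Lipschitz map of $\overline\Omega$ into itself that fixes $\pd\Omega$. The same holds for $\Phi$, and the two extensions are mutually inverse by density.

Finally, suppose that both matrices $\sA_j(\cdot,1)$ are scalar. Then $D\Phi\,D\Phi^T$ is a positive scalar matrix with determinant $1$, so it equals $\Id$. Since $\Phi$ fixes $\pd\Omega$, the divergence theorem gives
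$$\int_\Omega|D\Phi-\Id|^2\,dx=\int_\Omega(2n-2\dv\Phi)\,dx=0.$$
Thus $\Phi$ is the identity.\qed

\end{document}
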